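\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bU}{{\bf U}}
\newcommand{\be}{{\bf e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\title{Traveling waves and minimal speeds for two species competitive chemotaxis systems with sensitivities of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invasion of a resident species by a competitor when both are attracted by a chemical that they secrete. Issa, Salako and Shen constructed traveling waves for this system under restrictions on the chemotaxis and on the competition. We remove these restrictions: whenever the resident can be invaded, waves joining the two relevant equilibria exist for all speeds above an explicit threshold. We then show that the minimal speed is linearly determinate in parameter regions that allow arbitrarily strong chemotaxis. The same argument proves that the minimal speed of the single species attractive Keller--Segel model with logistic source is always $2$. Finally, we show that with two species a weak chemoattractant of long range can make every wave arbitrarily fast.
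\end{abstract}

\section{Introduction}

The subject of this paper is front propagation in the system
\begin{equation}\label{main}
\begin{cases}
u_{1,t}=(u_{1,x}-\chi_1u_1v_x)_x+u_1(1-u_1-au_2),& x\in\R,\\
u_{2,t}=(du_{2,x}-\chi_2u_2v_x)_x+ru_2(1-bu_1-u_2),& x\in\R,\\
0=v_{xx}-\lambda v+\mu_1u_1+\mu_2u_2,& x\in\R.
\end{cases}
\end{equation}
Here $u_1$ and $u_2$ are the densities of an invading and a resident species, and $v$ is the concentration of an attractant. All coefficients are positive unless stated otherwise. We always assume that $a<1$, so that the resident state $\be_2=(0,1)$ can be invaded. Positive solutions of the kinetic system then converge to
\[
\be=\be_1:=(1,0)\quad\text{if } b\ge1,\qquad \be=\be_*:=\Big(\frac{1-a}{1-ab},\frac{1-b}{1-ab}\Big)\quad\text{if } b<1.
\]

For $\chi_1=\chi_2=0$ one obtains the diffusive Lotka--Volterra system. Its waves joining $\be$ and $\be_2$ have a minimal speed lying between
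\[
c_0^*:=2\sqrt{1-a}
\]
and $2$ (see \cite{Kan,LWL}). The minimal speed is called {\it linearly determinate} when it equals $c_0^*$. This happens if $d\le2$ and $r(ab-1)\le(1-a)(2-d)$ \cite{LLW}, but it can fail \cite{HH}. Further criteria and thresholds for this system are studied in \cite{Huang,MXZ}.

The closest earlier work on \eqref{main} is that of Issa, Salako and Shen \cite{ISS}. Under the hypotheses {\bf (H1)} and {\bf (H4)} recalled below, they obtained waves tending to $\be_2$ at $+\infty$ for all speeds above a number $c^*$. They identified the limit at $-\infty$ under {\bf (H2)} or {\bf (H3)}, excluded speeds below $c_0^*$, and gave a condition {\bf (H5)} for linear determinacy. They also asked whether the chemical can change the minimal speed. Wavefronts of a two species chemotaxis model with the same kinetics are also the subject of \cite{LHLG}, whose text was not available to us for comparison.

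More is known about the single species model
\begin{equation}\label{single}
u_t=(u_x-\chi_1uv_x)_x+u(1-u),\qquad 0=v_{xx}-\lambda v+\mu_1u.
\end{equation}
Waves were constructed for weak chemotaxis in \cite{NPR}, and the minimal speed is $2$ under smallness conditions \cite{SSX,Hen}. For arbitrary $\chi_1>0$, Henderson and Rezek \cite{HR} constructed a wave with some speed $c\ge2$. They observed numerically that the minimal speed seems always to be $2$, and left open whether the speeds fill a half-line. Shen \cite{Shen} likewise conjectures that strong attraction does not increase the speed.

Our aim is to treat \eqref{main} without smallness conditions and to address these questions.

\subsection{Definition of traveling wave solutions of \eqref{main}}

Put $\sigma=\sqrt\lambda$. For a bounded function $g$, let
\[
\cK g(x)=\frac\sigma2\int_\R e^{-\sigma|z|}g(x+z)\,dz,\qquad
\cP g(x)=\frac12\int_0^\infty e^{-\sigma z}\big(g(x+z)-g(x-z)\big)\,dz.
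\]
The bounded solution of $V''-\lambda V+g=0$ satisfies $\lambda V=\cK g$ and $V'=\cP g$. With $\operatorname{osc}g=\sup g-\inf g$, we have
\begin{equation}\label{osc}
(\cP g)'=\cK g-g,\qquad |\cP g|\le\frac{\operatorname{osc}g}{2\sigma},\qquad |(\cP g)'|\le\operatorname{osc}g.
\end{equation}
Write $(d_1,d_2)=(1,d)$, $(r_1,r_2)=(1,r)$, $(a_1,a_2)=(a,b)$ and $f_i(\bU)=r_i(1-U_i-a_iU_j)$, where $j=3-i$.

By a {\it traveling wave with speed $c$} we mean a bounded positive classical solution of \eqref{main} that depends only on $x-ct$. Its profile $\bU=(U_1,U_2)$ solves
\begin{equation}\label{tw}
J_i'+U_if_i(\bU)=0,\qquad J_i=d_iU_i'+(c-\chi_ip)U_i,\qquad p=\cP(\mu_1U_1+\mu_2U_2),
\end{equation}
or equivalently
\begin{equation}\label{tw2}
d_iU_i''+(c-\chi_ip)U_i'+\big(f_i(\bU)-\chi_ip'\big)U_i=0,\qquad i=1,2.
\end{equation}
We call it an {\it invasion wave} if $\bU(\infty)=\be_2$ and $\liminf_{x\to-\infty}U_1(x)>0$. It {\it connects $\be$ and $\be_2$} if, moreover, $\bU(-\infty)=\be$. We shall also use the equation for $W=1-U_2$:
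\begin{equation}\label{Weq}
dW''+(c-\chi_2p)W'+U_2H=0,\qquad H:=\chi_2p'+r(bU_1-W).
\end{equation}

\subsection{Standing assumptions and notations}

Let
\[
\chi=\max\{\chi_1,\chi_2\},\qquad \mu=\mu_1+\mu_2,\qquad \Theta=\frac{\chi\mu}{\sqrt\lambda},\qquad \tilde b=\min\{b,1\}.
\]
Set $M_i=r_i/(r_i-\chi_i\mu_i)$ whenever the denominator is positive. None of the following hypotheses is in force unless it is named. The first four are those of \cite{ISS}.

\medskip
\noindent{\bf (H1)} $\chi_1\mu_1<1$, $\chi_2\mu_2<r$, $\chi_1\mu_2\le a$ and $\chi_2\mu_1\le br$.

\smallskip
\noindent{\bf (H2)} $\chi_1\mu_1M_1+aM_2<1$ and $b\ge1$.

\smallskip
\noindent{\bf (H3)} $\chi_1\mu_1M_1+aM_2<1$ and $brM_1+\chi_2\mu_2M_2<r$.

\smallskip
\noindent{\bf (H4)} $\big(aM_1(br-\chi_2\mu_1)-r/M_2\big)_++\chi_2(\mu_1M_1+\mu_2M_2)<1-a$.
\medskip

We never use {\bf (H4)}, which forces $r(ab-1)<1-a$. Nor do we use {\bf (H5)} of \cite{ISS}, which forces $\lambda>1-a$ and $r(ab-1)_+<(1-a)\min\{1,2-d\}$.

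The next condition concerns a speed $c>0$. It excludes patterns in the resident population ahead of the front, and it holds for all $c>0$ if $2\chi_2\mu_2<r$.

\medskip
\noindent{\bf (H6)} Either $c\ge3\Theta$, or $\displaystyle\frac{\chi_2\mu_2}{r}+\frac{\chi_2\mu_2}{\max\{r,c\sigma\}}<1$.
\medskip

For $0<\kappa\le\sqrt{1-a}$ with $\kappa<\sigma$, put
\[
c_\kappa=\kappa+\frac{1-a}{\kappa},\qquad m=\frac{\kappa^2}{\lambda-\kappa^2},\qquad \alpha_\kappa=M_1(a+2\chi_1\mu_2m),
\]
\[
\Gamma_\kappa=(br+\chi_2\mu_1m)\alpha_\kappa+\chi_2\mu_2M_2(1+m)-\frac r{M_2}.
\]

\noindent{\bf (H7)} $\displaystyle 1-a+(1-d)\kappa^2\ge(\Gamma_\kappa)_++\frac{\chi_2\kappa(\mu_1M_1+\mu_2M_2)}{2\sigma}$.
\medskip

The last two assumptions are used for linear determinacy. Define
\[
\Phi(d)=\max_{1/2\le t\le1}(2t-dt^2)=
\begin{cases}2-d,&0<d\le1,\\ 1/d,&1\le d\le2,\\ 1-d/4,&d\ge2,\end{cases}
\]
and, when $4\lambda>1-a$ and $\chi_2\mu_2<r$,
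\[
\rho_0=\frac{4\sigma}{4\lambda-(1-a)},\qquad \bar\alpha=a+\chi_1\mu_2\rho_0\sqrt{1-a},\qquad E=\chi_2M_2\rho_0(\mu_1\bar\alpha+\mu_2).
\]

\noindent{\bf (H8)} $r(ab-1)_+<(1-a)\Phi(d)$.

\smallskip
\noindent{\bf (H9)} $4\lambda>1-a$, $d\le4$, $2\chi_2\mu_2<r$, $\chi_2\mu_1\le br$, and
\[
r(b\bar\alpha-1)+\frac{\sqrt{1-a}}2E+\frac{E^2}{4d}\le(1-a)\Big(1-\frac d4\Big).
\]

\subsection{Statements of the main results}

The first theorem has no hypothesis on the coefficients other than $a<1$.

\begin{theorem}\label{T1}
For every $c\ge\max\{2+\Theta,3\Theta\}$, system \eqref{main} has an invasion wave with speed $c$ such that $U_1,U_2\le2$ and
\begin{equation}\label{decay}
\lim_{x\to\infty}e^{\kappa x}U_1(x)=1,\qquad \kappa=\tfrac12\big(c-\sqrt{c^2-4(1-a)}\big).
\end{equation}
This wave connects $\be$ and $\be_2$ whenever
\[
c\ge\bar c:=\max\Big\{2+\Theta,\ \frac{5\Theta}{1-a\tilde b}\Big\}.
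\]
\end{theorem}

Thus {\bf (H1)}--{\bf (H4)} are all unnecessary for the existence of a half-line of wave speeds. The threshold $\bar c$ is independent of $d$ and $r$, and tends to $2$ as $\Theta\to0$. Under {\bf (H1)} one can often reach smaller speeds.

\begin{theorem}\label{T2}
Assume {\bf (H1)}, and let $\kappa\in(0,\sqrt{1-a}\,]$ with $\kappa<\sigma$ satisfy {\bf (H7)}. Then there is an invasion wave for every speed $c\ge c_\kappa$ satisfying {\bf (H6)}. It connects $\be$ and $\be_2$ if {\bf (H2)} or {\bf (H3)} holds.
\end{theorem}

The next two theorems determine the set of speeds exactly.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(i)] Assume {\bf (H8)}. There is $\Theta_0=\Theta_0(a,b,d,r)>0$ with the following property. If $\lambda\ge1-a$ and $\Theta\le\Theta_0$, then a wave with speed $c$ connecting $\be$ and $\be_2$ exists if and only if $c\ge c_0^*$.
\item[(ii)] Assume {\bf (H9)}. Then an invasion wave with speed $c$ exists if and only if $c\ge c_0^*$.
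\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Let $\chi_1,\mu_1,\lambda>0$ be arbitrary. Then \eqref{single} has a bounded positive traveling wave $u=U(x-ct)$ with $\liminf_{x\to-\infty}U(x)>0$ and $U(\infty)=0$ if and only if $c\ge2$.
\end{theorem}

So attraction never raises the minimal speed of a single species. For two species it can.

\begin{theorem}\label{T5}
Fix $a,b,d,r,\mu_1,\mu_2$ with $\mu_1<\tilde b\mu_2$, that is, with $\Delta:=\mu_2-(\mu_1,\mu_2)\cdot\be>0$. For each $\varepsilon\in(0,1)$ there is $\varepsilon_0>0$ such that, if $0<\chi_2\le\chi_1\le\varepsilon_0$ and $0<\lambda\le\varepsilon_0$, every wave connecting $\be$ and $\be_2$ has speed
\[
c\ge(1-\varepsilon)\frac{\chi_1\Delta}{2\sqrt\lambda}.
\]
\end{theorem}

For fixed sensitivities as in Theorem \ref{T5}, however small, Theorems \ref{T1} and \ref{T5} show that the infimum of the wave speeds is of exact order $\lambda^{-1/2}$ as $\lambda\to0$. Without chemotaxis it is at most $2$. This answers in the negative the question in \cite{ISS} of whether the two systems always have the same minimal speed. It also shows that the power of $\lambda$ in $\bar c$ is optimal.

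Let us compare Theorem \ref{T2} with \cite[Theorems 1.2 and 1.4]{ISS}. The speeds obtained there are of the form $c_\kappa$, where
\begin{equation}\label{old}
1-a+(1-d)\kappa^2\ge\Big(M_1(a+\chi_1f)(br-\chi_2\mu_1)-\frac r{M_2}\Big)_++\chi_2\Big(1+m+\frac\kappa\sigma\Big)(\mu_1M_1+\mu_2M_2)
\end{equation}
for a certain number $f>2\mu_2m$. The proof of \cite[Lemma 3.3(iii)]{ISS} also tacitly uses $a+\chi_1f\le1$, which is $D_2\le\tilde D_2$ in the notation of that paper. In that case $\alpha_\kappa<M_1(a+\chi_1f)\le M_1$, so \eqref{old} implies {\bf (H7)} with strict inequality. It also gives $c_\kappa\sigma>\chi_2\mu_2M_2$, and hence {\bf (H6)}. Theorem \ref{T2} therefore covers these speeds, and at $c=c_0^*$ it does not need the extra condition $r>2\chi_2\mu_2$ of \cite{ISS}.

Theorem \ref{T3}(i) applies to any $\chi_i$ and $\mu_i$ once $\lambda$ is large. Moreover, $\Phi(d)>\min\{1,2-d\}$ for all $d\ne1$, and {\bf (H8)} admits every $d<4$. For $1<d<4$ it goes beyond the condition of \cite{LLW}. Theorem \ref{T3}(ii) puts no bound on $\chi_1\mu_1$, even for fixed $\lambda$. Indeed, if $4\lambda>1-a$, $d\le4$ and $r(ab-1)<(1-a)(1-d/4)$, then {\bf (H9)} holds with $\chi_1=\mu_1=T$ and $\chi_2=\mu_2=T^{-2}$ for all large $T$.

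We do not determine the precise decay of $U_2-1$. We also leave open whether the speeds of \eqref{main} form an interval for all parameters.

All the existence results come from one criterion, Theorem \ref{crit}: under {\bf (H6)}, a speed is realized as soon as a Dirichlet problem on bounded intervals has no nontrivial solution. Several ingredients are borrowed. Approximation on intervals with a normalization on the right half follows \cite{BNPR,NPR}, and the uniformly local bound in the Appendix follows \cite{HR}. Comparison of suprema and infima is used as in \cite{TW,ISS}. The sign of $\cK-\kappa\cP$ was exploited in \cite{SSX}. That large speeds force convergence behind the front was seen for the nonlocal Fisher equation in \cite{AC}. Speed-up of a single species by {\it repulsion} was proved in \cite{Hen,GHT}.

\medskip
Section \ref{S2} contains rigidity results for entire solutions, and Section \ref{S3} the existence criterion. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorems \ref{T3} and \ref{T4} in Section \ref{S5}, and Theorem \ref{T5} in Section \ref{S6}.

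\section{Bounded entire solutions}\label{S2}

In this section and the next, $c>0$ is fixed, and the values $a=0$, $\chi_2=0$, $\mu_2=0$ are also allowed. An {\it entire solution} is a bounded nonnegative solution of \eqref{tw} on $\R$. By \eqref{tw2}, each of its components solves a linear equation with bounded coefficients. Hence each component has bounded first and second derivatives, and is either positive or identically zero. We write
\[
l_i=\inf U_i,\qquad L_i=\sup U_i,\qquad \omega_i=L_i-l_i,\qquad\omega=\max\{\omega_1,\omega_2\}.
\]
The first lemma uses the fluxes $J_i$ to obtain bounds that involve $p$ but not $p'$.

\begin{lemma}\label{flux}
Let $\bU$ be an entire solution with $\chi_i\|p\|_\infty\le sc$, where $0\le s<1$, and put $Q=\frac{1+s}{1-s}$. Then $L_i\le Q(1-a_il_j)_+$. If $l_i>0$, then also $l_i\ge Q^{-1}(1-a_iL_j)$.
\end{lemma}

\begin{proof}
Let $K>(1-a_il_j)_+$. On $\{U_i>K\}$, the derivative $J_i'=-U_if_i$ has a positive lower bound. Since $J_i$ is bounded, each component of this set has a finite right endpoint, at which $U_i=K$ and $U_i'\le0$. Thus $J_i\le c(1+s)K$ on $\{U_i>K\}$, and there
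\[
d_iU_i'\le c(1-s)(QK-U_i).
\]
If $U_i>QK$ at some point, this forces $U_i(-\infty)=\infty$. Hence $L_i\le QK$.

Now let $l_i>0$ and $0<K<1-a_iL_j$. On $\{U_i<K\}$, $J_i'$ has a negative upper bound. The same argument gives $J_i\ge c(1-s)K$ there, so that $d_iU_i'\ge c(1+s)(K/Q-U_i)$. If $U_i<K/Q$ at some point, then $U_i$ becomes negative to the left of it. Hence $l_i\ge K/Q$.
\end{proof}

If $c\ge3\Theta$ and $U_1,U_2\le2$, then by \eqref{osc} we may take $s=\Theta\omega/(2c)\le1/3$ for both components. In that case
\begin{equation}\label{QQ}
Q-Q^{-1}=\frac{4s}{1-s^2}\le\frac{9\Theta}{4c}\,\omega.
\end{equation}

\begin{lemma}\label{L1}
Let $\bU$ be an entire solution with $U_j\equiv0$ and $l_i>0$. Then $U_i\equiv1$ in each of the following cases:
\begin{itemize}
\item[(i)] $c\ge3\Theta$ and $U_i\le2$;
\item[(ii)] $\displaystyle\frac{\chi_i\mu_i}{r_i}+\frac{\chi_i\mu_i}{\max\{r_i,c\sigma\}}<1$.
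\end{itemize}
\end{lemma}

\begin{proof}
It is enough to show that $\omega=0$. In case (i), Lemma \ref{flux} and \eqref{QQ} give $\omega\le Q-Q^{-1}\le\frac34\omega$.

In case (ii) we have $|p'|\le\mu_i\omega$. The maximum principle for \eqref{tw2} yields
\[
L_i\le1+\frac{\chi_i\mu_i}{r_i}\omega,\qquad l_i\ge1-\frac{\chi_i\mu_i}{r_i}\omega.
\]
Put $s=\chi_i\mu_i\omega/(2c\sigma)$. Then also $l_i\ge1-2s$, by Lemma \ref{flux} if $s<1$ and trivially otherwise. Subtracting the better lower bound for $l_i$ from the upper bound for $L_i$ gives $\omega=0$.
\end{proof}

\begin{lemma}\label{L2}
Let $\bU$ be an entire solution with $l_1>0$. If $b<1$, assume also that $l_2>0$. Then $\bU\equiv\be$ in each of the following cases:
\begin{itemize}
\item[(i)] $c\ge5\Theta/(1-a\tilde b)$ and $U_1,U_2\le2$;
\item[(ii)] {\bf (H1)} holds together with {\bf (H2)} or {\bf (H3)}.
\end{itemize}
\end{lemma}

\begin{proof}
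Part (ii) is \cite[Lemmas 2.1 and 2.2]{ISS}, applied to stationary solutions. For (i) we use Lemma \ref{flux}. If $b<1$, it gives
\[
\omega_i\le Q(1-a_il_j)-Q^{-1}(1-a_iL_j)\le Q-Q^{-1}+a_i\omega_j,\qquad i=1,2.
\]
If $b\ge1$, it gives $L_2\le Q(1-l_1)_+\le Q-1+aL_2$ and $\omega_1\le Q-Q^{-1}+aL_2$. In both cases, by \eqref{QQ},
\[
\omega\le\frac{2(Q-Q^{-1})}{1-a\tilde b}\le\frac9{10}\,\omega.
\]
So $\bU$ is constant, and $\be$ is the only equilibrium with the assumed positivity.
\end{proof}

\section{An existence criterion}\label{S3}

For $R\ge1$ and $\theta\in[0,1]$, we look for nonnegative $\bU\in C^2([-R,R])^2$ such that
\begin{equation}\label{bvp}
\eqref{tw}\text{ holds in }(-R,R),\qquad \bU(-R)=\be_2,\qquad \bU(R)=(\theta,1).
\end{equation}
In computing $p$, we always extend $\bU$ by $\be_2$ outside $[-R,R]$. A solution with $\theta=0$ and $U_1\not\equiv0$ will be called a {\it pulse}. By uniqueness for linear ordinary differential equations, $U_2>0$. Likewise, if $U_1\not\equiv0$, then $U_1>0$ in $(-R,R)$ and its zeros at the endpoints are simple.

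\begin{lemma}\label{apriori}
There is $N\ge2$, independent of $R$ and $\theta$, with the following property. Every nonnegative solution of \eqref{bvp} with $p$ replaced by
\begin{equation}\label{trunc}
p=\cP\big(\mu_1\min\{U_1,N\}+\mu_2\min\{U_2,N\}\big)
\end{equation}
satisfies $U_1,U_2\le N$, and therefore solves \eqref{bvp} itself. If $c\ge3\Theta$, one can take $N=2$.
\end{lemma}

The proof is given in the Appendix. We fix this $N$, with $N=2$ if $c\ge3\Theta$. From now on, {\it solutions of \eqref{bvp}, including pulses, are understood to satisfy $U_1,U_2\le N$.}

\begin{lemma}\label{schauder}
Suppose that there is no pulse with speed $c$. Then, for all $\delta\in(0,1)$ and $R\ge1$, problem \eqref{bvp} has a solution with $\theta\in(0,\delta]$ and $\max_{[0,R]}U_1=\delta$.
\end{lemma}

\begin{proof}
Let $\bar N=1+\chi\mu N/\min\{1,r\}$. Let $\mathcal C$ be the set of $({\bf u},\theta)\in C([-R,R])^2\times[0,\delta]$ with $0\le u_i\le\bar N$. Given such a pair, define $p$ from ${\bf u}$ by \eqref{trunc}, so that $|p'|\le\mu N$. Solve the linear equations
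\[
-d_iU_i''-(c-\chi_ip)U_i'+\Lambda U_i=u_i\big(\Lambda+f_i({\bf u})-\chi_ip'\big)
\]
with the boundary values in \eqref{bvp}. Here $\Lambda>0$ is so large that the right side increases with $u_i\in[0,\bar N]$ when $u_j$ and $p'$ are frozen. The right side then lies in $[0,\Lambda\bar N]$, so $0\le U_i\le\bar N$.

Let $\Pi$ be the nearest point projection of $\R$ onto $[0,\delta]$. The map
\[
({\bf u},\theta)\mapsto\Big(\bU,\ \Pi\big(\theta+\delta-\max_{[0,R]}u_1\big)\Big)
\]
is continuous and compact from $\mathcal C$ to itself. By Schauder's theorem it has a fixed point, which solves \eqref{bvp} by Lemma \ref{apriori}.

If $\theta=0$ at the fixed point, then $\max_{[0,R]}U_1\ge\delta$ and $\bU$ is a pulse, which is excluded. If $0<\theta<\delta$, the projection is inactive and the maximum equals $\delta$. If $\theta=\delta$, then $\max_{[0,R]}U_1\le\delta=U_1(R)$.
\end{proof}

\begin{lemma}\label{compact}
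Consider solutions with $0<U_1,U_2\le N$ in their domain $I$, which are either entire ($I=\R$) or solve \eqref{bvp} ($I=(-R,R)$).
\begin{itemize}
\item[(i)] There is a constant $C_1$, independent of the solution, such that $U_i'(x)\le C_1U_i(x)$ if $[x-1,x]\subset I$, and $U_i'(x)\ge-C_1U_i(x)$ if $[x,x+1]\subset I$.
\item[(ii)] Let $\bU^n$ be such solutions on $I_n$, and suppose that the intervals $I_n-x_n$ exhaust $\R$. Along a subsequence, $\bU^n(x_n+\cdot)$ converges in $C^2_{\rm loc}$ to an entire solution $\tilde\bU$. If $\tilde\bU$ is constant and $f_i(\tilde\bU)>0$, then along this subsequence
\[
\limsup_{n\to\infty}\frac{(U_i^n)'(x_n)}{U_i^n(x_n)}\le-\frac{f_i(\tilde\bU)}c.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The coefficients of \eqref{tw2} are uniformly bounded. Hence, for some $C_1\ge2$, the function $w=U_i'/U_i$ satisfies $w'\le-w^2/2$ wherever $|w|\ge C_1$. If $w(x)>C_1$, then $w$ blows up within distance one to the left of $x$. If $w(x)<-C_1$, it does so to the right.

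(ii) The convergence follows from (i), equation \eqref{tw2}, and dominated convergence in the formulas for $p$ and $p'$. If $\tilde\bU$ is constant, then by (i) the functions $U_i^n(x_n+\cdot)/U_i^n(x_n)$ subconverge to a positive solution of
\[
d_i\psi''+c\psi'+f_i(\tilde\bU)\psi=0\quad\text{on }\R.
\]
Positivity forces $\psi$ to be a nonnegative combination of exponentials $e^{-kx}$, where $k$ is real and $d_ik^2-ck+f_i(\tilde\bU)=0$. Each such $k$ is at least $f_i(\tilde\bU)/c$.
\end{proof}

The same limit shows, for any real $c$, that
\begin{equation}\label{nec}
\text{every invasion wave has speed } c\ge c_0^*,
\end{equation}
which is \cite[Theorem 1.3]{ISS}. Indeed, choose $x_n\to\infty$ with $U_1'(x_n)\le0$. We obtain a positive solution of $\psi''+c\psi'+(1-a)\psi=0$ on $\R$ with $\psi'(0)\le0$, so the characteristic roots are real and negative. For \eqref{single}, this argument gives $c\ge2$.

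\begin{theorem}\label{crit}
Assume {\bf (H6)}, and suppose that there is no pulse with speed $c$ for any $R\ge1$. Then there is an invasion wave with speed $c$. It is a $C^2_{\rm loc}$ limit of solutions of \eqref{bvp}, and $U_1$ decays exponentially at $+\infty$. It connects $\be$ and $\be_2$ if $c\ge5\Theta/(1-a\tilde b)$, or if {\bf (H1)} holds together with {\bf (H2)} or {\bf (H3)}.
\end{theorem}

\begin{proof}
The first two steps concern all solutions of \eqref{bvp} with $R\ge1$ and $\theta\in(0,1]$.

\smallskip
{\bf Step 1.} {\it There is $m_0>0$ such that $U_1+U_2\ge m_0$ for all these solutions.}

Otherwise there are solutions $\bU^n$ and minimum points $x_n$ of $U_1^n+U_2^n$ with $\bU^n(x_n)\to(0,0)$. Since $U_2^n(\pm R_n)=1$, Lemma \ref{compact}(i) gives $U_2^n(x_n)\ge e^{-C_1(R_n-|x_n|)}$. Hence $R_n-|x_n|\to\infty$. The limit in Lemma \ref{compact}(ii) is $(0,0)$, where $f_1,f_2>0$. So both $(U_i^n)'(x_n)$ are eventually negative, although their sum is zero.

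\smallskip
{\bf Step 2.} {\it Put $\nu=(1-a)/(2c)$. There is $\delta\in(0,1)$ such that all these solutions satisfy}
\begin{equation}\label{mono}
U_1'(x)\le-\nu U_1(x)\qquad\text{whenever }U_1(x)\le\delta\text{ and }|x|\le R-1/\delta.
\end{equation}
Otherwise, apply Lemma \ref{compact}(ii) to counterexamples with $\delta_n\to0$. The limit has $\tilde U_1\equiv0$ and $m_0\le\tilde U_2\le N$. By {\bf (H6)} and Lemma \ref{L1}, it equals $\be_2$. Since $f_1(\be_2)/c=2\nu$, this contradicts Lemma \ref{compact}(ii).

\smallskip
{\bf Step 3.} {\it Construction of the wave.}

Take the solutions given by Lemma \ref{schauder} with this $\delta$. By \eqref{mono}, $U_1(x)\le U_1(0)e^{-\nu x}$ on $[0,R-1/\delta]$. For large $R$, Lemma \ref{compact}(i) then gives
\[
U_1\le U_1(0)e^{-\nu(R-1/\delta)+C_1/\delta}<U_1(0)\quad\text{on }[R-1/\delta,R].
\]
Consequently $U_1(0)=\delta$. By \eqref{mono}, $U_1$ can cross the level $\delta$ in $[-R+1/\delta,0]$ only downwards, so $U_1\ge\delta$ on that interval. Letting $R\to\infty$ along a sequence, we obtain an entire solution with
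\[
U_1\ge\delta\ \text{ on }(-\infty,0],\qquad U_1\le\delta e^{-\nu x}\ \text{ on }[0,\infty),\qquad U_1+U_2\ge m_0\ \text{ on }\R.
\]
By Lemma \ref{L1}, every limit of its translates at $+\infty$ is $\be_2$. So it is an invasion wave.

\smallskip
{\bf Step 4.} {\it The left end, under the additional assumptions.}

Suppose that $b<1$ and $\liminf_{x\to-\infty}U_2(x)=0$. Let $x_n$ minimize $U_2$ on $[-n,0]$. Then $x_n\to-\infty$, $U_2(x_n)\to0$, and $U_2'(x_n)\ge0$ for large $n$. A limit of $\bU(x_n+\cdot)$ has $\tilde U_2\equiv0$ and $\tilde U_1\ge\delta$. It equals $\be_1$ by Lemma \ref{L1}; note that {\bf (H3)} implies $2\chi_1\mu_1<1$. Since $f_2(\be_1)=r(1-b)>0$, this contradicts Lemma \ref{compact}(ii).

Thus, for any $b$, Lemma \ref{L2} applies to every limit of translates at $-\infty$. Hence $\bU(-\infty)=\be$.
\end{proof}

\section{Existence of traveling wave solutions}\label{S4}

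We now exclude pulses, first by means of the flux and then by a weighted maximum principle.

\begin{proof}[Proof of Theorem \ref{T1}]
Here {\bf (H6)} holds, $N=2$, and $\chi_1|p|\le\Theta$. For a solution of \eqref{bvp} with $U_1\not\equiv0$, put $\zeta=J_1/U_1$. Then
\[
\zeta'=\zeta(c-\chi_1p-\zeta)-f_1(\bU),\qquad \zeta(x)\to+\infty\ \text{ as }x\downarrow-R.
\]
Wherever $\zeta=1$, we have $\zeta'>c-\Theta-2\ge0$. Hence $\zeta>1$ on $(-R,R)$. For a pulse we would have $\zeta\to-\infty$ as $x\uparrow R$, so there is no pulse. Theorem \ref{crit} now gives everything except \eqref{decay}, and the wave satisfies $J_1/U_1\ge1$.

To prove \eqref{decay}, write \eqref{Weq} as
\begin{equation}\label{lin}
dW''+cW'-rW-\chi_2\mu_2(\cK W-W)=\chi_2pW'+HW-H_1,
\end{equation}
where $H_1=brU_1+\chi_2\mu_1(\cK U_1-U_1)$. As $x\to\infty$, $p$ and $H$ tend to zero and $H_1$ decays exponentially. The operator on the left has the symbol
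\[
-d\xi^2+ic\xi-r+\frac{\chi_2\mu_2\xi^2}{\lambda+\xi^2},
\]
which is rational and has no real zero. Hence $W$ is the convolution of the right side of \eqref{lin} with a continuous kernel $k$ satisfying $|k|+|k'|\le Ce^{-2\varepsilon|x|}$. We may take $\varepsilon<\sigma$ so small that $H_1=O(e^{-\varepsilon x})$.

Let $S_n=\sup_xe^{\varepsilon\min\{x_+,n\}}(|W|+|W'|)$, which is finite. The weighted convolution estimate, together with the smallness of $p$ and $H$ near $+\infty$, gives $S_n\le\frac12S_n+C$ with $C$ independent of $n$. So $W$ decays exponentially, and therefore $p$ and $p'$ do too.

The linear equation \eqref{tw2} for $U_1$ is thus an integrable perturbation of $\psi''+c\psi'+(1-a)\psi=0$, which has the distinct characteristic roots $-\kappa$ and $\kappa-c$. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, it has a basis of solutions that are asymptotic, together with their derivatives, to $e^{-\kappa x}$ and $e^{(\kappa-c)x}$. If $U_1$ were a multiple of the second, then $J_1/U_1\to\kappa<1$, which is false. Hence $e^{\kappa x}U_1$ has a positive limit, and a translation gives \eqref{decay}.
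\end{proof}

At an interior maximum of $U_i$, \eqref{tw2} gives $f_i(\bU)\ge\chi_ip'\ge-\chi_i(\mu_1U_1+\mu_2U_2)$. Therefore pulses, and waves connecting $\be$ and $\be_2$, satisfy
\begin{equation}\label{Mi}
U_i\le M_i\qquad\text{if }\chi_i\mu_i<r_i\text{ and }\chi_i\mu_j\le a_ir_i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{crit}, it suffices to exclude pulses. Suppose that $\bU$ is one. The functions $U_1$ and $W$ have compact support, so we may set
\[
A=\max_\R e^{\kappa x}U_1>0,\qquad B=\max_\R e^{\kappa x}W\ge0,\qquad D=\max_\R(-e^{\kappa x}W)\ge0.
\]
Since $\kappa<\sigma$, the operator $\mathcal Q=\cK-\kappa\cP$ has a positive kernel. Also $\cK e^{-\kappa x}=(1+m)e^{-\kappa x}$ and $\mathcal Qe^{-\kappa x}=(1+2m)e^{-\kappa x}$.

Where $A$ is attained, we have $U_1'=-\kappa U_1$ and $U_1''\le\kappa^2U_1$. As $c\ge c_\kappa$, \eqref{tw2} gives $U_1\le aW+\chi_1(\kappa p-p')$ at that point, that is,
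\[
(1-\chi_1\mu_1)U_1\le(a-\chi_1\mu_2)W+\chi_1\mu_2\mathcal QW-\chi_1\mu_1\mathcal QU_1.
\]
It follows that $A\le\alpha_\kappa B$. In particular $B>0$.

At a positive maximum or a negative minimum of $e^{\kappa x}W$, equation \eqref{Weq} yields
\begin{equation}\label{ext}
\frac{U_2H}W\ge c\kappa-d\kappa^2-\chi_2\kappa p>(\Gamma_\kappa)_+.
\end{equation}
The last step uses {\bf (H7)} and the strict bound $p<(\mu_1M_1+\mu_2M_2)/(2\sigma)$, which follows from \eqref{Mi} and $U_2>0$. On the other hand,
\[
H=(br-\chi_2\mu_1)U_1+\chi_2\mu_1\cK U_1-\frac r{M_2}W-\chi_2\mu_2\cK W.
\]

{\bf Case 1.} $D\le M_2B$. Where $B$ is attained, we have $0<U_2<1$ and
\[
\frac HW\le(br+\chi_2\mu_1m)\frac AB-\frac r{M_2}+\chi_2\mu_2(1+m)\frac DB\le\Gamma_\kappa.
\]

{\bf Case 2.} $D>M_2B$. Where $D$ is attained, we have $1<U_2\le M_2$ and
\[
\frac{U_2H}W\le U_2\Big(-\frac r{M_2}+\chi_2\mu_2(1+m)\frac BD\Big)\le-\frac r{M_2}+\chi_2\mu_2(1+m)\le\Gamma_\kappa.
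\]
Both cases contradict \eqref{ext}.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{S5}

In this section $\kappa=\sqrt{1-a}$, and $\bU$ is a pulse with speed $c\ge c_0^*=2\kappa$. Given $q\ge2$, put
\[
\eta=\Big(1-\frac1q\Big)\kappa,\qquad \langle g\rangle=\int_{-R}^Re^{q\eta x}g\,dx,\qquad \|g\|=\langle|g|^q\rangle^{1/q}.
\]
We have $p=\cP(\mu_1U_1-\mu_2W)$. If $\eta<\sigma$, Young's convolution inequality therefore gives
\begin{equation}\label{young}
\|p\|\le\frac\sigma{\lambda-\eta^2}\big(\mu_1\|U_1\|+\mu_2\|W\|\big).
\end{equation}
We derive one weighted inequality from each equation. For $q=2$, the self-attraction of the invader has a favorable sign and drops out.

\begin{lemma}\label{E1}
If $q=2$, then for every $\lambda>0$
\begin{equation}\label{q2}
\|U_1\|^2<\big\langle U_1(aW-\chi_1\mu_2\kappa\,\cP W)\big\rangle.
\end{equation}
This remains true when $a=\chi_2=\mu_2=0$. If $q>2$, then
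\begin{equation}\label{qq}
\|U_1\|\le a\|W\|+\Big(\kappa+\frac{q-2}4\chi_1\|p\|_\infty\Big)\chi_1\|p\|.
\end{equation}
\end{lemma}

\begin{proof}
The function $Z=e^{\kappa x}U_1$ has simple zeros at $\pm R$ and satisfies
\begin{equation}\label{Z}
Z''+(c-2\kappa)Z'-\chi_1(pZ)'+Z(aW-U_1+\chi_1\kappa p)=\kappa(c-2\kappa)Z\ge0.
\end{equation}
Let $q=2$. Integrating \eqref{Z} and using $Z'(R)<0<Z'(-R)$, we get $\|U_1\|^2<\langle U_1(aW+\chi_1\kappa p)\rangle$. By symmetry in $x$ and $y$,
\begin{align*}
\langle U_1\,\cP U_1\rangle&=\frac12\iint e^{\kappa x}\operatorname{sign}(y-x)e^{-\sigma|x-y|}U_1(x)U_1(y)\,dx\,dy\\
&=-\frac14\iint|e^{\kappa x}-e^{\kappa y}|\,e^{-\sigma|x-y|}U_1(x)U_1(y)\,dx\,dy\le0.
\end{align*}
This proves \eqref{q2}.

For $q>2$, multiply \eqref{Z} by $Z^{q-2}$ and integrate. The first three terms contribute
\[
(q-2)\int\big(-Z^{q-3}Z'^2+\chi_1pZ^{q-2}Z'\big)\le\frac{q-2}4\chi_1^2\int Z^{q-1}p^2.
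\]
Hence $\|U_1\|^q\le\big\langle U_1^{q-1}\big(aW+\chi_1\kappa p+\frac{q-2}4\chi_1^2p^2\big)\big\rangle$, and H\"older's inequality gives \eqref{qq}.
\end{proof}

\begin{lemma}\label{E2}
Suppose that $U_2\le M$ and $c\ge d\eta$. Then
\begin{equation}\label{res}
(r+c\eta-d\eta^2)\|W\|^2\le br\|U_1\|\|W\|+\eta M\chi_2\|p\|\|W\|+\frac{q-1}{4d}M^2\chi_2^2\|p\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $w<1$ let
\[
G(w)=\int_0^w\frac{|s|^{q-2}s}{1-s_+}\,ds.
\]
This function is $C^2$. It equals $|w|^q/q$ for $w\le0$, and $\sum_{k\ge0}w^{q+k}/(q+k)$ for $0\le w<1$. Consequently
\begin{equation}\label{G1}
qG\ge|w|^q,\qquad (q-1)G'^2\le qGG''.
\end{equation}
The second relation is an equality for $w\le0$. For $w>0$ it follows from the Cauchy--Schwarz inequality for the series of $G$ and $G''$, since $\frac{q+k-1}{q+k}\ge\frac{q-1}q$. From now on, $G$ and its derivatives are evaluated at $W$. Since $M\ge1$, direct computation gives
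\begin{equation}\label{G2}
\begin{gathered}
U_2|G'|\le M|W|^{q-1},\qquad U_2^2G''\le(q-1)M^2|W|^{q-2},\\
U_2G'\cdot(W-bU_1)\ge|W|^q-bU_1|W|^{q-1}.
\end{gathered}
\end{equation}

Write \eqref{Weq} as $dW''+cW'+\chi_2(U_2p)'=rU_2(W-bU_1)$, multiply by $e^{q\eta x}G'$, and integrate by parts. There are no boundary terms, because $W(\pm R)=0$. Using $\langle G'W'\rangle=-q\eta\langle G\rangle$, we find
\begin{equation}\label{id}
r\langle U_2G'\cdot(W-bU_1)\rangle+q\eta(c-dq\eta)\langle G\rangle+d\langle G''W'^2\rangle=-\chi_2\langle U_2p\,(G''W'+q\eta G')\rangle.
\end{equation}
Put $X=W'+(q-1)\eta G'/G''$, where the quotient is read as $0$ when $W=0$. Expanding the square and using \eqref{G1}, we get
\[
\langle G''W'^2\rangle\ge\langle G''X^2\rangle+q(q-1)\eta^2\langle G\rangle.
\]
The right side of \eqref{id} equals $-\chi_2\langle U_2p\,(G''X+\eta G')\rangle$, which is at most
\[
d\langle G''X^2\rangle+\frac{\chi_2^2}{4d}\langle U_2^2G''p^2\rangle+\chi_2\eta\langle U_2|G'||p|\rangle.
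\]
Combining these facts with \eqref{G1} and \eqref{G2}, we arrive at
\[
(r+c\eta-d\eta^2)\|W\|^q\le br\langle U_1|W|^{q-1}\rangle+\eta M\chi_2\langle|p||W|^{q-1}\rangle+\frac{q-1}{4d}M^2\chi_2^2\langle p^2|W|^{q-2}\rangle.
\]
H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In view of \eqref{nec} and Theorem \ref{crit}, we must check {\bf (H6)} and exclude pulses for all $c\ge c_0^*$.

\smallskip
(i) We require $\Theta_0\le c_0^*(1-a\tilde b)/5$. Then {\bf (H6)} and the condition for the left limit in Theorem \ref{crit} hold, $N=2$, and $\chi\|p\|_\infty\le\Theta$. By {\bf (H8)}, there is $t\in[1/2,1)$ with
\begin{equation}\label{t}
r(ab-1)_+<(1-a)(2t-dt^2).
\end{equation}
Increasing $t$ slightly if necessary, we may assume that $t>1/2$. Take $q=1/(1-t)>2$. Then $\eta=t\kappa\le t\sigma$ and $c\eta-d\eta^2\ge(1-a)(2t-dt^2)>0$.

Suppose that a pulse exists. By \eqref{young},
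\[
\chi\|p\|\le\frac\Theta{1-t^2}\max\{\|U_1\|,\|W\|\}.
\]
For small $\Theta$, \eqref{qq} then gives $\|U_1\|\le(a+C\Theta)\|W\|$, where $C$ denotes constants depending only on $a,b,d,r$. In particular $\|W\|>0$ and $\chi\|p\|\le C\Theta\|W\|$. Now \eqref{res} with $M=2$ yields
\[
r+(1-a)(2t-dt^2)\le rab+C\Theta.
\]
This contradicts \eqref{t} if $\Theta_0$ is small enough.

\smallskip
(ii) Since $2\chi_2\mu_2<r$, {\bf (H6)} holds. Take $q=2$, so that $\eta=\kappa/2<\sigma$ and $c\eta-d\eta^2\ge(1-a)(1-d/4)\ge0$. Suppose that a pulse exists. As in \eqref{young}, $\|\cP W\|\le\rho_0\|W\|$, so \eqref{q2} gives $\|U_1\|<\bar\alpha\|W\|$. Then \eqref{young} gives $M_2\chi_2\|p\|\le E\|W\|$. By \eqref{Mi} we may take $M=M_2$ in \eqref{res}, and we obtain
\[
r+(1-a)\Big(1-\frac d4\Big)<br\bar\alpha+\frac\kappa2E+\frac{E^2}{4d}.
\]
This contradicts {\bf (H9)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
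The necessity of $c\ge2$ was noted after \eqref{nec}. Let $c\ge2$, and consider \eqref{tw} with $a=\chi_2=\mu_2=0$ and $b=d=r=1$, as permitted in Sections \ref{S2} and \ref{S3}. Then {\bf (H6)} holds. The right side of \eqref{q2} vanishes, so there is no pulse. Theorem \ref{crit} gives an invasion wave. The equation for its first component does not involve $U_2$ and is the profile equation of \eqref{single}.
\end{proof}

\section{Proof of Theorem \ref{T5}}\label{S6}

We show that a slow wave would look like a step on the length scale $1/\sigma$. The resulting chemical gradient would pull the invader forward faster than the wave moves.

\begin{proof}[Proof of Theorem \ref{T5}]
Suppose that the assertion fails for some $\varepsilon$. Then there is a sequence of waves connecting $\be$ and $\be_2$ with
\begin{equation}\label{slow}
\chi_2\le\chi_1\to0,\qquad\sigma\to0,\qquad c<(1-\varepsilon)\frac{\chi_1\Delta}{2\sigma}.
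\end{equation}
We mostly omit the index $n$, and we take $n$ large. By \eqref{nec}, $c>0$. By \eqref{Mi}, $U_i\le M_i\to1$. Put
\[
\beta_i=c-\chi_ip,\qquad h_i=f_i(\bU)-\chi_ip',\qquad \bar\beta=c+\chi_1\|p\|_\infty.
\]
Then $d_iU_i''+\beta_iU_i'+h_iU_i=0$. By \eqref{osc}, $\|\beta_i'\|_\infty=\chi_i\|p'\|_\infty\to0$ and $\sigma\bar\beta\to0$. Let
\[
\delta=\min\Big\{\frac{1-a}4,\frac1{4b}\Big\},\qquad h=\min\Big\{\frac{1-a}2,\frac r4\Big\},\qquad \ell=2\pi\sqrt{\frac{\max\{1,d\}}h}.
\]
We have $h_1\ge h$ where $U_1\le\delta$, and $h_2\ge h$ where both $U_1\le\delta$ and $U_2\le1/4$.

Translate so that $0$ is the leftmost point at which $U_1=\delta$. Then $U_1>\delta$ on $(-\infty,0)$ and $U_1'(0)\le0$. The function $U_1'\exp\int_0^x\beta_1$ decreases strictly as long as $U_1\le\delta$. Hence $U_1'<0$ on $(0,\infty)$.

\smallskip
{\bf Step 1.} {\it We have $\beta_1>0$ and $\beta_2>0$ on $[0,\infty)$.}

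Since $\beta_1(\infty)=c>0$, for $\beta_1$ it suffices to exclude a zero $x_0\ge0$. Given such a zero, $\beta_1^2\le h$ on $[x_0,x_0+\ell]$. On this interval $w=U_1'/U_1$ satisfies $w'\le-(w^2+h)/2$. That is possible only on a compact interval of length less than $2\pi/\sqrt h\le\ell$. So $\beta_1>0$. Finally, $\beta_2$ is a convex combination of $\beta_1$ and $c$.

\smallskip
{\bf Step 2.} {\it On $[\ell,\infty)$ we have $U_1'\le-\frac h{2\bar\beta}U_1$ and $U_2\ge\frac14$.}

We first claim that
\begin{equation}\label{ric}
x\ge\ell\ \text{ and }\ h_i\ge h\text{ on }[x-\ell,x]\quad\Longrightarrow\quad U_i'(x)\le-\frac h{2\bar\beta}U_i(x).
\end{equation}
Indeed, since $0<\beta_i\le\bar\beta$, the function $w=U_i'/U_i$ satisfies $w'\le-w^2-h/(2d_i)$ at the points of $[x-\ell,x]$ where $w>-h/(2\bar\beta)$. If $x$ were such a point, this inequality would persist on all of $[x-\ell,x]$. That is impossible, because $\ell>\pi\sqrt{2d_i/h}$. This proves \eqref{ric}, and with it the assertion on $U_1$.

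Suppose that $U_2<1/4$ somewhere in $[\ell,\infty)$. As $U_2(\infty)=1$, there is $x_0\ge\ell$ with $U_2(x_0)<1/4$ and $U_2'(x_0)>0$. On $[0,\infty)$, the function $U_2'\exp\int_0^x(\beta_2/d)$ decreases wherever $U_2\le1/4$. Hence $U_2'>0$ and $U_2<1/4$ on $[0,x_0]$. This contradicts \eqref{ric}.

\smallskip
{\bf Step 3.} {\it The functions ${\bf u}^n(y)=\bU(y/\sigma)$ converge to $\be$ for $y<0$ and to $\be_2$ for $y>0$.}

We use half-relaxed limits \cite{BP}. Let $\overline u_i(y)$ and $\underline u_i(y)$ be the upper and lower limits of $u_i^n(z)$ as $n\to\infty$ and $z\to y$. We claim that
\begin{equation}\label{relax}
\overline u_i(1-\overline u_i-a_i\underline u_j)\ge0\ge\underline u_i(1-\underline u_i-a_i\overline u_j).
\end{equation}
Along a subsequence, choose $y_n\to y$ with $u_i^n(y_n)\to\overline u_i(y)$. Choose $k_n\to\infty$ with $k_n(\sigma^2+\sigma\bar\beta)\to0$, and let $z_n$ maximize $u_i^n(z)-k_n(z-y_n)^2$. Then $z_n\to y$ and $u_i^n(z_n)\to\overline u_i(y)$. At $z_n$,
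\[
-h_iu_i^n=d_i\sigma^2(u_i^n)''+\sigma\beta_i(u_i^n)'\le2k_n\big(d_i\sigma^2+\sigma\bar\beta|z_n-y_n|\big)\to0.
\]
This gives the first inequality in \eqref{relax}. The second follows in the same way from minima.

Let $y>0$. Since $\sigma\bar\beta\to0$, Step 2 gives $\overline u_1(y)=0$ and $\underline u_2(y)\ge1/4$. Then \eqref{relax} yields $\underline u_2(y)=\overline u_2(y)=1$.

Let $y<0$. Then $\underline u_1(y)\ge\delta$, and \eqref{relax} gives, at $y$,
\[
1-a\overline u_2\le\underline u_1\le\overline u_1\le1-a\underline u_2,\qquad\overline u_2\le(1-b\underline u_1)_+.
\]
If $b\ge1$, it follows that $\overline u_2\le a\overline u_2$, so the limit is $\be_1$.

If $b<1$, the limits of $U_2$ at $\pm\infty$ are at least $1-b$, and $h_2\le0$ at a minimum of $U_2$. Hence $\inf U_2\ge1-b-o(1)$. So $\underline u_2>0$, and \eqref{relax} also gives $\underline u_2\ge1-b\overline u_1$. Therefore
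\[
\overline u_1-\underline u_1\le a(\overline u_2-\underline u_2)\le ab(\overline u_1-\underline u_1).
\]
The upper and lower limits thus agree, and the limit is $\be_*$.

\smallskip
{\bf Step 4.} {\it Conclusion.} By Step 3 and dominated convergence,
\[
\sigma p(0)=\frac12\int_0^\infty e^{-y}(\mu_1,\mu_2)\cdot\big({\bf u}^n(y)-{\bf u}^n(-y)\big)\,dy\to\frac\Delta2.
\]
By Step 1, $c>\chi_1p(0)$. This contradicts \eqref{slow}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{apriori}]
Let $N\ge2$ be arbitrary for the moment. On $\{U_i>1\}$ we have $J_i'>0$. At the right endpoint of each component of this set, $U_i=1$ and $U_i'\le0$. Hence
\begin{equation}\label{Jb}
d_iU_i'+(c-\chi_ip)U_i\le c+\chi_i\|p\|_\infty\qquad\text{on }\{U_i>1\}.
\end{equation}
If $c\ge3\Theta$ and $N=2$, then $\chi_i\|p\|_\infty\le\Theta$. Evaluating \eqref{Jb} at a maximum point gives $U_i\le(c+\Theta)/(c-\Theta)\le2$.

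In general, put $Z_i=(U_i-1)_+$ on $\R$, and let $\phi(x)=\operatorname{sech}(\varepsilon(x-x_0))$, where $0<\varepsilon\le\sigma$ and $x_0\in\R$. Then $|\phi'|\le\varepsilon\phi$ and $\phi''\le\varepsilon^2\phi$. All constants below are independent of $N$, $R$, $\theta$ and $x_0$. On $\{Z_i>0\}$,
\[
r_iZ_i^2\le d_iZ_i''+cZ_i'-\chi_i(pZ_i)'-\chi_ip'.
\]
Multiply by $\phi$ and integrate over each component. The boundary terms $d_i[\phi Z_i']$ are nonpositive, so
\begin{equation}\label{ul}
r_i\int\phi Z_i^2\le(d_i\varepsilon^2+c\varepsilon)\int\phi Z_i+\chi_i\varepsilon\int\phi|p|Z_i+\chi_i\int\phi|p'|.
\end{equation}

Let $\|\cdot\|_\phi$ be the norm of $L^2(\R,\phi\,dx)$, and put $S=\|Z_1\|_\phi+\|Z_2\|_\phi$. The argument of $\cP$ in \eqref{trunc} lies between $0$ and $\mu(1+Z_1+Z_2)$. Also $\phi(x)^{1/2}\le e^{\sigma|x-y|/2}\phi(y)^{1/2}$. By Young's convolution inequality,
\[
\|p\|_\phi+\|p'\|_\phi\le C_0(\|1\|_\phi+S),
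\]
where $C_0$ depends only on $\mu$ and $\lambda$. Summing \eqref{ul} over $i$, we obtain
\[
\tfrac12\min\{1,r\}S^2\le\chi C_0\varepsilon S^2+C_\varepsilon(1+S).
\]
Fixing $\varepsilon$ small gives $S\le C$.

As $x_0$ is arbitrary, the integrals of $Z_i^2$ over unit intervals are uniformly bounded. Hence $\|p\|_\infty\le C$. Now \eqref{Jb} gives $U_i'\le CU_i$ on $\{U_i>1\}$, and so
\[
1+Z_i(x)\le e^C\big(1+Z_i(x-s)\big)\qquad\text{for }0\le s\le1.
\]
Integration in $s$ yields $U_i\le C_2$, with $C_2$ independent of $N$. The lemma holds with $N=\max\{2,C_2\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M. Alfaro and J. Coville, Rapid traveling waves in the nonlocal Fisher equation connect two unstable states, {\it Appl. Math. Lett.}, {\bf 25} (2012), 2095--2099.

\bibitem{BP} G. Barles and B. Perthame, Exit time problems in optimal control and vanishing viscosity method, {\it SIAM J. Control Optim.}, {\bf 26} (1988), 1133--1148.

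\bibitem{BNPR} H. Berestycki, G. Nadin, B. Perthame and L. Ryzhik, The non-local Fisher--KPP equation: travelling waves and steady states, {\it Nonlinearity}, {\bf 22} (2009), 2813--2844.

\bibitem{CL} E. A. Coddington and N. Levinson, {\it Theory of Ordinary Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{GHT} Q. Griette, C. Henderson and O. Turanova, Speed-up of traveling waves by negative chemotaxis, arXiv:2210.10067.

\bibitem{Hen} C. Henderson, Slow and fast minimal speed traveling waves of the FKPP equation with chemotaxis, {\it J. Math. Pures Appl.}, {\bf 167} (2022), 175--203.

\bibitem{HR} C. Henderson and M. Rezek, Traveling waves for the Keller--Segel--FKPP equation with strong chemotaxis, arXiv:2304.10024.

\bibitem{Huang} W. Huang, Problem on minimum wave speed for a Lotka--Volterra reaction-diffusion competition model, {\it J. Dynam. Differential Equations}, {\bf 22} (2010), 285--297.

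\bibitem{HH} W. Huang and M. Han, Non-linear determinacy of minimum wave speed for a Lotka--Volterra competition model, {\it J. Differential Equations}, {\bf 251} (2011), 1549--1561.

\bibitem{ISS} T. B. Issa, R. B. Salako and W. Shen, Traveling wave solutions for two species competitive chemotaxis systems, {\it Nonlinear Anal.}, {\bf 212} (2021), 112480. Statements and numbering are quoted from arXiv:2010.11335.

\bibitem{Kan} Y. Kan-on, Fisher wave fronts for the Lotka--Volterra competition model with diffusion, {\it Nonlinear Anal.}, {\bf 28} (1997), 145--164.

\bibitem{LLW} M. A. Lewis, B. Li and H. F. Weinberger, Spreading speed and linear determinacy for two-species competition models, {\it J. Math. Biol.}, {\bf 45} (2002), 219--233.

\bibitem{LWL} B. Li, H. F. Weinberger and M. A. Lewis, Spreading speeds as slowest wave speeds for cooperative systems, {\it Math. Biosci.}, {\bf 196} (2005), 82--98.

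\bibitem{LHLG} D. Li, X. He, X. Li and S. Guo, Traveling wavefronts in a two-species chemotaxis model with Lotka--Volterra competitive kinetics, {\it Appl. Math. Lett.}, {\bf 114} (2021).

\bibitem{MXZ} S. Ma, D. Xiao and M. Zhou, Sharp thresholds for linear determinacy and zero wave speed in Lotka--Volterra competition-diffusion systems, arXiv:2610.16748.

\bibitem{NPR} G. Nadin, B. Perthame and L. Ryzhik, Traveling waves for the Keller--Segel system with Fisher birth terms, {\it Interfaces Free Bound.}, {\bf 10} (2008), 517--538.

\bibitem{SSX} R. B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller--Segel systems with logistic source?, {\it J. Math. Biol.}, {\bf 79} (2019), 1455--1490.

\bibitem{Shen} W. Shen, Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source, arXiv:2605.04401.

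\bibitem{TW} J. I. Tello and M. Winkler, Stabilization in a two-species chemotaxis system with a logistic source, {\it Nonlinearity}, {\bf 25} (2012), 1413--1425.

\end{thebibliography}
\end{document}
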